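\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\db}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\title{Division of holomorphic functions on arbitrary convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a bounded convex domain of $\cc^n$, with no assumption of smoothness or of type, and let $f$ be any matrix of functions holomorphic near $\overline D$. For $n=2$ and $0<q<\infty$, we prove that $fu=g$ has a holomorphic solution in $L^q(D)$ if and only if the size of the best local solution on Koranyi balls is an $L^q$ function. This removes strict convexity, transversality and complete intersection from the $L^q$ division theorem of Alexandre and Mazzilli, and allows any number of generators. For $n\geq3$ and two generators, the criterion remains true when $q<4n/(2n-1)$ and can fail when $q\geq 4(n-1)/(n-2)$.
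\end{abstract}
\maketitle

\section{Introduction}

This article deals with division under growth conditions. Let $D$ be a bounded domain of $\cc^n$, $n\ge2$, let $f$ be a matrix of functions holomorphic in a neighborhood of $\overline D$, and let $g$ be a vector of functions holomorphic on $D$. We ask when the equation
\begin{equation}\label{eq0}
fu=g
\end{equation}
has a solution with components in the Bergman space $A^q(D)=\oo(D)\cap L^q(D)$. When $f$ is a row, this is a membership problem for an ideal.

For generators without common zeros, \eqref{eq0} is a corona problem. It was solved in Hardy spaces by Amar \cite{Ama} on the ball and by Andersson and Carlsson \cite{AC} on strictly pseudoconvex domains. Common zeros are allowed in the Lipschitz estimates of Bonneau, Cumenge and Z\'eriahi \cite{BCZ} and of Maati and Mazzilli \cite{MM}, under assumptions of smoothness or of normal crossings. On general pseudoconvex domains, Skoda \cite{Sko} gave a sufficient $L^2$ condition, which is not necessary, and Siu \cite{Siu} treated arbitrary matrices with the loss of a power of the distance to the boundary.

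The closest result is due to Alexandre and Mazzilli \cite[Theorem 1.1]{AM}. They take $D$ strictly convex in $\cc^2$ and two generators whose zero sets are transverse to $bD$ and form a complete intersection. If $g$ lies in the ideal and \eqref{eq0} has a smooth solution of polynomial growth, with finitely many weighted antiholomorphic derivatives in $L^q$, they obtain a holomorphic solution in $L^q(D)$, or in $BMO(D)$ if $q=\infty$. Related extension theorems on strictly pseudoconvex domains appear in \cite{AM2,And2}. More recently, Ding, Fang and Tang \cite{DFT} proved uniform local division estimates for compact flat families of polynomial matrices, and deduced global $L^2$ estimates on projective space.

Here $D$ is only assumed to be bounded and convex, and nothing is assumed about the zeros of $f$. For $a\in D$ and $v\in\cc^n$ we set
$$\tau(a,v)=\sup\{r:\ a+\lambda v\in D\text{ for }|\lambda|<r\},\qquad |v|_a=1/\tau(a,v).$$
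We call $P_r(a)=\{z:\ |z-a|_a<r\}$ a Koranyi ball. If $D$ is strictly convex, that is, smooth with positive curvature, these sets are comparable to the usual Koranyi balls. For $0<\kappa<1$, the size of the best local solution is
$$U_\kappa g(a)=\inf\Big\{\sup_{P_\kappa(a)}|u|:\ u\text{ holomorphic and }fu=g\text{ on }P_\kappa(a)\Big\}\in[0,\infty].$$
Our main result is the following.

\begin{theorem}\label{main}
Let $D$ be a bounded convex domain of $\cc^2$, let $f$ be a matrix holomorphic near $\overline D$, and let $0<q<\infty$ and $0<\kappa<1$. Then \eqref{eq0} has a solution in $A^q(D)$ if and only if $U_\kappa g\in L^q(D)$. The least $L^q$ norm of a solution is comparable to $\|U_\kappa g\|_{L^q(D)}$, uniformly in $g$.
\end{theorem}

For two generators the condition can be put in the form used in \cite{AM}, and we can go beyond $q=2$ in every dimension. For a smooth function $\tilde g$, put
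$$|\db^j\tilde g|(z)=\sup_{|v|_z\le1}\Big|\Big(\sum_l\overline v_l\,\partial/\partial\overline z_l\Big)^j\tilde g(z)\Big|.$$

\begin{theorem}\label{two}
Let $D$ be a bounded convex domain of $\cc^n$ and let $f_1,f_2$ be holomorphic near $\overline D$. Set $q_2=\infty$ and $q_n=4n/(2n-1)$ for $n\geq3$. There is an integer $k$ such that, for $1\le q<q_n$ and $g\in\oo(D)$, the following are equivalent:
\begin{enumerate}[(i)]
\item $g=f_1g_1+f_2g_2$ with $g_1,g_2\in A^q(D)$;
\item $g=f_1\tilde g_1+f_2\tilde g_2$ with $\tilde g_l\in C^\infty(D)$ and $|\db^j\tilde g_l|\in L^q(D)$ for $0\le j\le k$, $l=1,2$;
\item $U_\kappa g\in L^q(D)$ for some $\kappa\in(0,1)$.
\end{enumerate}
Conditions (ii) and (iii) are equivalent for all $n$ and all $1\le q\le\infty$.
\end{theorem}

One could hope that the restriction on $q$ is never needed. In fact it can be dropped only in dimension two.

\begin{theorem}\label{counter}
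Let $n\geq3$. Write $z=x+iy$ and $y=(y_1,y')$, and set
$$D=\{z\in\cc^n:\ y_1>|y'|,\ |z|<1\},\qquad f_1=z_2^3,\qquad f_2=z_1-iz_2^2.$$
For every $q$ with $4(n-1)/(n-2)\le q\le\infty$, some $g\in\oo(D)$ satisfies (ii) and (iii) of Theorem \ref{two} but not (i).
\end{theorem}

The formula behind Theorem \ref{main} is valid in all dimensions and also gives the following.

\begin{theorem}\label{more}
Let $D$ be a bounded convex domain of $\cc^n$ and let $f$ be a matrix holomorphic near $\overline D$. The conclusion of Theorem \ref{main} holds if $0<q\le1$, and for all finite $q$ if $D$ is strictly convex. If $U_\kappa g$ is bounded, then \eqref{eq0} has a holomorphic solution in $BMO(D)$ when $D$ is strictly convex, and one which is $O(1+\log^2\operatorname{dist}(z,bD))$ when $n=2$.
\end{theorem}

On a strictly convex domain of $\cc^2$, the quantities $|\db^j\tilde g_l|$ are comparable to the weighted derivatives of \cite{AM}. So Theorems \ref{two} and \ref{more} contain the main theorem of \cite{AM}, the case $q=\infty$ included; we do not try to minimize $k$. We do not determine the critical exponent for $n\ge3$, nor treat general matrices on general convex domains when $n\geq 3$ and $q>1$. We also do not address bounded solutions in $\cc^2$.

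We use no residue currents. We attach to each Koranyi ball generators of the relations between the columns of $f$ which divide with uniform bounds on that ball and grow polynomially away from it. The construction adapts the flattening argument of Hironaka, Lejeune-Jalabert and Teissier \cite{HLT}, and plays the role of the uniform division theorem of \cite{DFT}. A Berndtsson--Andersson weight then absorbs the growth. The dimension enters only when we count the balls whose dilates contain a given point.

Section \ref{s2} collects the geometric and integral tools. The relations are constructed in Section \ref{s3} and the division formula in Section \ref{s4}. Theorems \ref{main} and \ref{more} are proved in Section \ref{s5}, and Theorems \ref{two} and \ref{counter} in Section \ref{s6}.

\section{Notations and tools}\label{s2}

We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $D$, $f$ and the fixed exponents and radii, but not on $g$ or on the points involved. We write $A\eqsim B$ if $A\lesssim B\lesssim A$. We put $\xi\cdot v=\sum\xi_jv_j$ and
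$$d(a)=\operatorname{dist}(a,bD),\qquad \nu(a)=\operatorname{vol}P_1(a),\qquad \Delta(a,z)=1+|z-a|_a.$$
Clearly $d(a)^{2n}\lesssim\nu(a)\lesssim1$.

\subsection{Koranyi balls}
Let $C_a=\{\xi\in\cc^n:\ \re\xi\cdot(z-a)\le1\text{ for all }z\in D\}$. By convexity, $|v|_a=\max_{\xi\in C_a}|\xi\cdot v|$, so $|\cdot|_a$ is a norm. We use an affine normalization in the spirit of Frankel \cite{Fra}. Choose $\xi^1,\dots,\xi^n\in C_a$ whose determinant has maximal modulus, and call $w_j=w^a_j(z)=\xi^j\cdot(z-a)$ the \emph{coordinates at $a$}. By Cramer's rule, each $\xi\in C_a$ is a combination of the $\xi^j$ with coefficients of modulus at most $1$. Hence
\begin{equation}\label{coord}
\max_j|w_j|\le|z-a|_a\le\sum_j|w_j|,\qquad \re w_j\le1\ \text{ on }D.
\end{equation}
We have $|\xi^j|\le1/d(a)$, and $z=a+L_aw$ with uniformly bounded matrices $L_a$. The polynomial $\Pi_a=\prod_j(2-w_j)$ satisfies
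\begin{equation}\label{peak}
|\Pi_a(z)|\eqsim\prod_j(1+|w_j|)\geq\Delta(a,z),\qquad z\in D.
\end{equation}

\begin{proposition}\label{geom}
Let $a,z,x\in D$ and $v\in\cc^n$.
\begin{enumerate}[(i)]
\item $(1-|z-a|_a)|v|_z\le|v|_a\le\Delta(a,z)|v|_z$.
\item $\Delta(a,x)\le\Delta(a,z)\Delta(z,x)$ and $\Delta(a,z)\geq d(z)/d(a)$.
\item If $r\le1$ and $z\in P_{r/4}(a)$, then $P_{r/2}(a)\subset P_r(z)$.
\item If $N>2n$ and $0\le\eps<1/(2n)$, then $\int_D\Delta(a,z)^{-N}\nu(z)^{-\eps}dV(z)\lesssim\nu(a)^{1-\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first inequality of (i) follows from $P_1(a)\subset D$ and the triangle inequality. The second follows from $C_a\subset\Delta(a,z)C_z$. Assertions (ii) and (iii) follow from (i).

If $z\in a+(1-t)(D-a)$, convexity gives $|v|_z\le|v|_a/t$, so $\nu(z)\geq t^{2n}\nu(a)$. The other points of $K=D\cap P_\lambda(a)$ lie outside $a+(1-t)(K-a)$, so they fill a volume at most $2nt\lambda^{2n}\nu(a)$. Summing over dyadic $t\le1$ and $\lambda\geq1$ gives (iv).
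\end{proof}

For $\kappa<1$ and $z\in P_\kappa(a)$, the norms at $a$ and $z$ are thus uniformly equivalent. By Fubini's theorem,
\begin{equation}\label{fub}
\int_D\frac1{\nu(a)}\int_{P_\kappa(a)}\varphi\,dV\,dV(a)\lesssim\int_D\varphi\,dV\qquad(\varphi\geq0).
\end{equation}

Given $0<r\le1/8$, take a maximal set $\Lambda\subset D$ for which the balls $P_{r/8}(a)$, $a\in\Lambda$, are disjoint. We call it an \emph{$r$-covering}. By (i), the balls $P_{r/2}(a)$ cover $D$. Comparing volumes, the balls $P_\kappa(a)$ are locally finite and have bounded overlap for each $\kappa<1$. So there is a partition of unity $(\chi_a)_{a\in\Lambda}$, with $\chi_a$ supported in $P_r(a)$, whose derivatives of each order in the coordinates at $a$ are uniformly bounded.

By Montel's theorem, $U_\kappa g$ is lower semicontinuous, and the infimum defining it is attained when finite. Suppose $U_\kappa g\in L^q(D)$ and set $c_a=U_{\kappa/2}g(a)$. By (iii), $c_a\le U_\kappa g$ on $P_{\kappa/4}(a)$. We can therefore fix holomorphic solutions $u_a$ of \eqref{eq0} on $P_{\kappa/2}(a)$ with
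\begin{equation}\label{disc}
\sup|u_a|=c_a,\qquad \sum_{a\in\Lambda}c_a^q\,\nu(a)\lesssim\|U_\kappa g\|_{L^q}^q .
\end{equation}
For $q=\infty$, the inequality is replaced by $c_a\le\|U_\kappa g\|_{L^\infty}$.

\subsection{Berndtsson--Andersson weights}
We use the weighted formulas of \cite{BA} in the formalism of \cite{And}. Forms are in the variable $\zeta$, and $z\in D$ is a parameter. Let $\delta$ be the contraction with $2\pi i\sum(\zeta_j-z_j)\partial/\partial\zeta_j$, and let $\nabla=\delta-\db$.

\begin{theorem}[\cite{And}]\label{rep}
Let $\omega=\omega_{0,0}+\dots+\omega_{n,n}$ be smooth on $D$, with $\nabla\omega=0$ and $\omega=O(d(\zeta))$. Then $\omega_{0,0}(z)=\int_D\omega_{n,n}$.
\end{theorem}

Indeed, if $B$ is the full Bochner--Martinelli form of \cite{And}, then $\db(B\wedge\omega)_{n,n-1}=\omega_{0,0}(z)[z]-\omega_{n,n}$. One tests this against cutoff functions equal to $1$ on $\{d>\eps\}$ and with gradient $O(1/\eps)$.

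Let $H(\zeta,z)$ be a holomorphic $(j,0)$-form on $D\times D$. With $\phi_s(\zeta)=z+s(\zeta-z)$, put
$$hH=\frac1{2\pi i}\int_0^1\phi_s^*(\partial_\zeta H)\,\frac{ds}s.$$
The operator $h$ commutes with affine changes of coordinates and with multiplication by functions of $z$. Cartan's homotopy formula gives
\begin{equation}\label{hom}
\delta hH=H(\zeta,z)-H(z,z)\quad(j=0),\qquad \delta hH+h\delta H=H\quad(j\geq1).
\end{equation}

Given an $r$-covering and an integer $N\geq1$, we set
$$Q=\sum_{a\in\Lambda}\chi_a(\zeta)\frac{h\Pi_a(\zeta,z)}{\Pi_a(z)},\qquad K_N=(1+\nabla Q)^{N+n}.$$
Then $\nabla K_N=0$, and the scalar part of $K_N$ equals $1$ at $\zeta=z$.

\begin{proposition}\label{weight}
For $a\in\Lambda$, $\zeta\in P_r(a)$ and $z\in D$, the coefficients of $K_N$ and their first derivatives in $z$, computed in the coordinates at $a$, are $O(\Delta(a,z)^{-N})$.
\end{proposition}

\begin{proof}
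Only boundedly many $b\in\Lambda$ contribute at $\zeta$, and for these $\Delta(b,z)\eqsim\Delta(a,z)$. By \eqref{hom} and \eqref{peak},
$$1+\delta Q=\sum_b\chi_b(\zeta)\Pi_b(\zeta)/\Pi_b(z)=O(\Delta(a,z)^{-1}).$$
The coefficients of $h\Pi_b$ are $O(\prod_j(1+|w^b_j(z)|))$, so $\db Q=O(1)$. The same bounds hold after differentiation in $z$. Since $(\db Q)^{n+1}=0$, the result follows.
\end{proof}

\section{Construction of the relations}\label{s3}

Let $(a_i)_{i\in I}$ be any family of points of $D$. A family $(s_i)_{i\in I}$ in $\oo(D)$ is called \emph{tame}, with base points $a_i$, if
$$s_i(z)=s\big(t_i,z,w^{a_i}(z)\big),$$
where the $t_i$ lie in a compact subset $T$ of some $\cc^l$, and $s(t,z,w)$ is a polynomial in $w$ with coefficients holomorphic near $T\times\overline D$. We always include $a_i$ and $L_{a_i}$ among the parameters $t_i$, and write $a,L$ for the corresponding components of $t$. Tame families on $D\times D$ are defined in the same way, with the coordinates at $a_i$ in both factors. Matrices of fixed size, and forms written in the basis $dw$, are tame if their coefficients are.

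A tame family is $O(\Delta(a_i,z)^M)$ for some $M$. Bounded families of constants are tame. Tameness is preserved by sums, products, derivatives in the coordinates at $a_i$ and, since $\overline D$ is convex, by $h$. It is preserved when $a_i$ is replaced by a point of $P_{1/2}(a_i)$, because the change of coordinates is affine with bounded coefficients. Finally, a family which is tame on each of finitely many sets covering $I$ is tame: take a disjoint union of the parameter sets.

\begin{proposition}\label{rel}
Let $(F_i)$ be a tame family of matrices and let $0<r<1$. There are a tame family of matrices $(S_i)$ and constants $r'\in(0,r)$ and $C$ such that $F_iS_i=0$ on $D$ and the following holds. Every bounded holomorphic vector $x$ on $P_r(a_i)$ with $F_ix=0$ can be written $x=S_ix'$ on $P_{r'}(a_i)$, with $x'$ holomorphic and $\sup|x'|\le C\sup|x|$.
\end{proposition}

We first recall the division theorem of Grauert and Hironaka; see \cite{Gal}. Fix positive numbers $\lambda_1,\dots,\lambda_n,\lambda'_1,\lambda'_2,\dots$ which are linearly independent over $\mathbb Q$. Order the vector monomials $w^\alpha e_j$ by their weights $\lambda\cdot\alpha+\lambda'_j$. For $0<\eps<1$ and any number of components, let $B_\eps$ be the Banach space of series $\sum x_{\alpha,j}w^\alpha e_j$ with norm $\sum|x_{\alpha,j}|\eps^{\lambda\cdot\alpha+\lambda_j'}$.

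Let $E$ be a matrix over the ring $\oo_0$ of germs at $0$. A monomial is \emph{standard} for $E$ if it is not the lowest monomial of an element of the image of $E$. Thus a nonzero germ containing only standard monomials is not in that image.

\begin{lemma}\label{GH}
For all small $\eps$, we have $B_\eps=EB_\eps\oplus Y$, where $Y$ is the closed span of the standard monomials. Moreover, there is a bounded operator $\Sigma$ with $x-E\Sigma x\in Y$ for all $x\in B_\eps$.
\end{lemma}

\begin{proof}
By Dickson's lemma, there are finitely many germs $Eb_j$ whose lowest terms are monomials $m_j$ such that each nonstandard monomial can be written $w^\alpha m_j$. Fix one such expression for each. For small $\eps$, we have $b_j\in B_\eps$ and $\|Eb_j-m_j\|\le\frac12\|m_j\|$. The operator which fixes the standard monomials and sends $w^\alpha m_j$ to $w^\alpha Eb_j$ is then within $\frac12$ of the identity. We obtain $\Sigma$ by following its inverse with the operator which kills the standard monomials and sends $w^\alpha m_j$ to $w^\alpha b_j$.
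\end{proof}

Now fix an ultrafilter on $I$. Limits and the words ``almost all'' refer to it, and families need only be defined for almost all $i$. We read the $i$-th member of a family in the coordinates at $a_i$. Since the parameters converge, every tame family converges uniformly near $w=0$.

\begin{lemma}\label{sat}
Let $(F_i)$ be a tame family of matrices and let $\eps_0>0$. There are numbers $\beta_i\geq1$, tame families $(A_i)$, $(E_i)$, $(\hat R_i)$, and constants $0<\eps'\le\eps\le\eps_0$ and $C$ such that, for almost all $i$:
\begin{enumerate}[(a)]
\item $E_i=(F_i,\ \beta_iF_iA_i)$ and $E_i\hat R_i=0$ on $D$;
\item every $y\in E_iB_\eps$ equals $E_ix$ for some $x\in B_\eps$ with $\|x\|\le C\|y\|$;
\item every $x\in B_\eps$ with $E_ix=0$ belongs to $\hat R_iB_{\eps'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a tame family of vectors admissible if it has the form $\beta_iF_ib_i$, with $(b_i)$ tame and arbitrary scalars $\beta_i$. The limits of the admissible families generate an $\oo_0$-module $\mathcal N$. Since $\oo_0$ is Noetherian, finitely many of them suffice. Appending the corresponding families to the columns of $F_i$, we get a tame family $E_i=(F_i,\beta_iF_iA_i)$. Here one scalar $\beta_i\geq1$ serves for all columns, since bounded ratios can be absorbed in $A_i$.

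Let $E(t,z,w)$ define this family, let $t_0=\lim t_i$ and $a_0=\lim a_i$, and put $E_t(w)=E(t,a+Lw,w)$. The image of $E_{t_0}$ is $\mathcal N$. Let the columns of $R_0$ generate its kernel over $\oo_0$. For a small $\eps\le\eps_0$, Lemma \ref{GH} gives
$$B_\eps=R_0B_\eps\oplus X,\qquad B_\eps=E_{t_0}B_\eps\oplus Y$$
in the source and in the target of $E_{t_0}$ respectively. The map $E_{t_0}$ is injective on $X$. Hence $(x,y)\mapsto E_tx+y$ is an isomorphism from $X\oplus Y$ onto $B_\eps$ for $t=t_0$. It remains one for $t$ near $t_0$, with inverse holomorphic in $t$.

Write $E_tR_0=E_tx_t+y_t$ accordingly, column by column, and set $R_t=R_0-x_t$. Then $R_{t_0}=R_0$ and, for $t$ near $t_0$,
\begin{equation}\label{pert}
E_tR_t=y_t,\qquad B_\eps=R_tB_\eps+X.
\end{equation}
The second equality holds because, with $\Sigma$ associated with $R_0$, the operator $R_t\Sigma+(1-R_0\Sigma)$ is close to the identity.

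The Taylor coefficients in $w$ of the entries of $y_t$ generate an ideal of $\oo_{t_0}$. Choose generators $j_1,\dots,j_s$ among these coefficients. By Krull's intersection theorem, $y_t(w)=\sum_kj_k(t)y^k(t,w)$ with germs $y^k$ at $(t_0,0)$. So, in the ring of germs in $(t,z,w)$ at $(t_0,a_0,0)$, there are matrices $\eta^l$ with
\begin{equation}\label{syst}
ER=\sum_kj_ky^k+\sum_l(z-a-Lw)_l\,\eta^l.
\end{equation}

This is a homogeneous linear system for the columns of $(R,y^k,\eta^l)$, with coefficients in $\mathcal G=\oo(\{t_0\}\times\overline D)[w]$. The ring of germs is flat over $\mathcal G$. Indeed, $\oo_{(t_0,a_0)}$ is flat over $\oo(\{t_0\}\times\overline D)$ by Oka's theorem and Cartan's Theorem A. Moreover $\oo_{(t_0,a_0,0)}$ is flat over the localization of $\oo_{(t_0,a_0)}[w]$ at $(t_0,a_0,0)$, since these Noetherian local rings have the same completion.

Every solution of \eqref{syst} in germs is therefore a combination of solutions over $\mathcal G$. Substituting $t=t_i$ and $z=a_i+L_{a_i}w$, we obtain tame families $\hat R_i$, $\hat y_i^k$, and matrices $\Gamma_i$ converging uniformly on a fixed neighborhood of $0$, such that
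$$E_i\hat R_i=\sum_kj_k(t_i)\hat y_i^k\ \text{ on }D,\qquad R_{t_i}=\hat R_i\Gamma_i\ \text{ on that neighborhood}.$$

Let $\mu_i=\max_k|j_k(t_i)|$, and suppose that $\mu_i\neq0$ for almost all $i$. The numbers $j_k(t_i)/\mu_i$ are bounded, so the columns of $E_i\hat R_i/\mu_i$ are tame. By the form of $E_i$, they are admissible. Hence $y_{t_i}/\mu_i=(E_i\hat R_i/\mu_i)\Gamma_i$ converges to a matrix whose columns lie in $\mathcal N$. This limit contains only standard monomials, and one of its coefficients has modulus $1$. This is a contradiction.

So, for almost all $i$, we have $\mu_i=0$, $E_i\hat R_i=0$ and $E_iR_{t_i}=0$. By \eqref{pert}, any $x\in B_\eps$ can be written $R_{t_i}x'+x''$ with $x''\in X$. Then $E_ix=E_ix''$ and $\|x''\|\le C\|E_ix\|$, which is (b). If $E_ix=0$, then $x''=0$ and $x=\hat R_i\Gamma_ix'$, which is (c) for small $\eps'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rel}]
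It suffices to cover $I$ by finitely many sets on which the proposition holds; the matrices $S_i$ are then given a common size by adding zero columns. If there were no such covering, the complements of these sets would all belong to one ultrafilter. So it is enough to fix an ultrafilter and prove the statement for almost all $i$.

Choose $\eps_0$ so small that, for $\eps\le\eps_0$, bounded holomorphic vectors on $P_r(a_i)$ belong to $B_\eps$, with a norm controlled by their supremum. Apply Lemma \ref{sat} and put $F_i'=(\beta_i^{-1}\mathrm{Id},A_i)\hat R_i$. This family is tame, and $F_iF'_i=0$. If $F_ix=0$, then $E_i\binom x0=0$, so (c) gives $x\in F_i'B_{\eps'}$, with no estimate so far.

Apply the lemma again, to $(F_i')$ and with $\eps'$ in place of $\eps_0$, and let $S_i$ be the resulting matrix $E_i$. By (a), $F_iS_i=0$ and $x$ is in the image of $S_i$. By (b), $x=S_ix'$ with the required estimate.
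\end{proof}

\begin{corollary}\label{rel2}
Let $\Phi_i(\zeta,z)$ be a tame family of matrices on $D\times D$. Proposition \ref{rel} remains true for the equation ``$\Phi_i(\zeta,z)x(\zeta)=0$ for all $z$'', with tame matrices $S_i(\zeta)$ satisfying $\Phi_i(\zeta,z)S_i(\zeta)=0$ on $D\times D$.
\end{corollary}

\begin{proof}
Expand $\Phi(t,\zeta,a+Lw',w,w')=\sum_\alpha\Phi^\alpha(t,\zeta,w)w'^\alpha$. The rows of the $\Phi^\alpha$ with $|\alpha|\le M$ generate coherent sheaves on a fixed neighborhood of $T\times\overline D\times\{0\}$, and these sheaves increase with $M$. Near that compact set they are constant from some $M$ on. Apply Proposition \ref{rel} to the tame matrix formed by these rows. Then $\Phi_i(\zeta,z)S_i(\zeta)$ vanishes near $(a_i,a_i)$, hence on $D\times D$.
\end{proof}

\section{The division formula}\label{s4}

Assume that $U_\kappa g\in L^q(D)$, $0<q\le\infty$, and let $u_a$, $c_a$ be as in \eqref{disc}, for all $a\in D$. A tuple $\sigma=(a_0,\dots,a_j)$ of points of $D$ is \emph{$r$-small} if $a_l\in P_r(a_{l'})$ for all $l,l'$. We write $\sigma_l$ for $\sigma$ with $a_l$ omitted, and use $a_0$ as the base point of $\sigma$.

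\begin{lemma}\label{cech}
There are $r\in(0,\kappa/2]$ and, for $0\le j\le n$, a tame family of matrices of $(j,0)$-forms $H_\sigma(\zeta,z)$, indexed by the $r$-small tuples $(a_0,\dots,a_j)$, all independent of $g$, with the following property. There are holomorphic vectors $\gamma_\sigma$ on $P_r(a_0)$, with $|\gamma_\sigma|\lesssim\max_lc_{a_l}$, such that the forms $G_\sigma=H_\sigma(\zeta,z)\gamma_\sigma(\zeta)$ satisfy $G_{(a)}=u_a(\zeta)$ and, for $j\geq1$,
\begin{equation}\label{cocycle}
f(z)\,\delta G_\sigma=f(z)\sum_l(-1)^lG_{\sigma_l},\qquad \zeta\in\bigcap_lP_r(a_l),\ z\in D.
\end{equation}
\end{lemma}

\begin{proof}
We argue by induction on $j$, decreasing $r$ at each step. For $j=0$, take $H=\mathrm{Id}$ and $r=\kappa/2$. Suppose the construction is done up to $j-1$ with radius $r$, and let $\sigma$ be $r/4$-small. Then $P_{r/2}(a_0)$ lies in every $P_r(a_l)$. On this ball, juxtaposing the matrices and stacking the vectors of the $\sigma_l$, we have
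$$\sum_l(-1)^lG_{\sigma_l}=\tilde H_\sigma(\zeta,z)\tilde\gamma_\sigma(\zeta),$$
where $\tilde H_\sigma$ is tame and independent of $g$.

If $j=1$, then $\tilde H_\sigma=(\mathrm{Id},-\mathrm{Id})$, and we put $\Phi_\sigma=f(\zeta)\tilde H_\sigma$. If $j\geq2$, we put $\Phi_\sigma=f(z)\delta\tilde H_\sigma$, identified with the matrix of its coefficients. In both cases $\Phi_\sigma\tilde\gamma_\sigma=0$. In the first case this is because $fu_{a_0}=fu_{a_1}$. In the second it follows from \eqref{cocycle} for the $\sigma_l$, the terms cancelling in pairs.

Corollary \ref{rel2} gives tame matrices $S_\sigma(\zeta)$ with $\Phi_\sigma S_\sigma=0$ on $D\times D$, and $\tilde\gamma_\sigma=S_\sigma\gamma_\sigma$ on a smaller ball, with the required bound. Set $H_\sigma=h(\tilde H_\sigma S_\sigma)$. By \eqref{hom}, the difference $\tilde H_\sigma S_\sigma-\delta H_\sigma$ equals $\tilde H_\sigma S_\sigma(z)$ if $j=1$, and $h\delta(\tilde H_\sigma S_\sigma)$ if $j\geq2$. Both are annihilated by $f(z)$, which proves \eqref{cocycle}.
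\end{proof}

Take an $r/4$-covering $\Lambda$. By Proposition \ref{geom}(i), any tuple whose balls $P_{r/4}(a_l)$ have a common point is $r$-small. We can thus define $G=G^0+\dots+G^n$ by
$$G^j=(-1)^{j(j+1)/2}\sum_{\sigma\in\Lambda^{j+1}}\chi_{a_0}\,\db\chi_{a_1}\wedge\dots\wedge\db\chi_{a_j}\wedge G_\sigma.$$
When \eqref{cocycle} is inserted in $f(z)\delta G^{j+1}$, only the terms with $l=0$ survive, because $\sum_a\db\chi_a=0$. Their sum is $f(z)\db G^j$. Therefore
\begin{equation}\label{closed}
\nabla\big(f(z)G\big)=0,\qquad f(z)G^0(z,z)=g(z).
\end{equation}

\begin{proposition}\label{formula}
There is an integer $M$ such that, for every large $N$,
$$u(z)=\int_D\big(G\wedge K_{N+M}\big)_{n,n}$$
is a holomorphic solution of \eqref{eq0}, and
$$|u(z)|\lesssim\sum_{a\in\Lambda}\frac{c_a}{\Delta(a,z)^N},\qquad |du(z)|\lesssim\sum_{a\in\Lambda}\frac{c_a}{d(a)\Delta(a,z)^N}.$$
\end{proposition}

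\begin{proof}
By tameness, there is $M$ such that the $H_\sigma$ and their first derivatives in $z$ are $O(\Delta(a_0,z)^M)$ for $\zeta\in P_r(a_0)$, in the coordinates at $a_0$. By Proposition \ref{weight}, the term of index $\sigma$ in $G\wedge K_{N+M}$ and its first derivatives in $z$ are then $O(\max_lc_{a_l}\Delta(a_l,z)^{-N})$ in these coordinates.

We have $c_a\lesssim d(a)^{-2n/q}\|U_\kappa g\|_{L^q}$, $|dw^a_j|\le1/d(a)$ and $\Delta(a,z)\geq d(z)/d(a)$. For large $N$, it follows that $G\wedge K_{N+M}=O(d(\zeta))$, locally uniformly in $z$. So $u$ is holomorphic, and $fu=g$ by \eqref{closed} and Theorem \ref{rep}. Each $a$ belongs to boundedly many tuples which contribute. Integrating term by term, in the coordinates at $a_0$, gives the two estimates.
\end{proof}

\section{Proof of the main result}\label{s5}

If $u\in A^q(D)$ solves \eqref{eq0} and $\kappa<\kappa'<1$, the mean value inequality gives $U_\kappa g(a)^q\lesssim\nu(a)^{-1}\int_{P_{\kappa'}(a)}|u|^qdV$. By \eqref{fub}, $\|U_\kappa g\|_{L^q}\lesssim\|u\|_{L^q}$. Thus the condition is necessary in all dimensions. For the converse we need a counting lemma.

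\begin{lemma}\label{count}
Let $n=2$, $z\in D$ and $\lambda,V\geq2$. The number of $a\in\Lambda$ with $\Delta(a,z)\le\lambda$ and $\nu(a)\le V\nu(z)$ is $O(\lambda^{12}\log^2V)$.
\end{lemma}

\begin{proof}
We compute lengths and volumes in the coordinates at $z$, so that $z=0$ and $|v|_0\eqsim|v|$. Let $R_1\geq R_2$ be the singular values of $L_a$. Then $\nu(a)\eqsim R_1^2R_2^2\lesssim V$. Since $|a|_a<\lambda$, Proposition \ref{geom}(i) gives
$$R_2\gtrsim1/\lambda,\qquad R_1\lesssim1+|a|,\qquad |x|\lesssim\lambda R_1\ \text{ for }x\in P_1(a).$$
So the pair $(R_1,R_2)$ has $O(\log^2(\lambda V))$ possible dyadic sizes. We fix one and show that it corresponds to $O(\lambda^{11})$ points. Recall that these points are the centers of disjoint Koranyi balls of volume comparable to $R_1^2R_2^2$.

Let $K$ be a large constant. If $R_1\le K\lambda R_2$, a comparison of volumes gives $O(\lambda^6)$ points. Assume now that $R_1>K\lambda R_2$. Then $R_1$ is large, so $|a|\gtrsim R_1$. By symmetry we only count the points with $|a_2|\le|a_1|$, and we put $s_a=a_2/a_1$.

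Choose $\xi(a)\in C_a$ with $|\xi(a)|\eqsim1/R_2$. From $|\xi(a)\cdot a|\le\lambda$ we get, for $K$ large enough,
\begin{equation}\label{xi}
|\xi_1(a)+s_a\xi_2(a)|\lesssim\lambda/R_1,\qquad |\xi_2(a)|\eqsim1/R_2.
\end{equation}
If $b$ is another of our points, then
$$\xi(a)\cdot b=X_{ab}+O(\lambda^2),\qquad\text{where } X_{ab}=a_1b_1(s_b-s_a)\frac{\xi_2(a)}{a_1}.$$
Since $|b|_b<\lambda$, the points $(1+\theta)b$ with $|\theta|\le1/\lambda$ lie in $D$. Hence $\re\xi(a)\cdot b+|\xi(a)\cdot b|/\lambda\le1+\lambda$, and so
\begin{equation}\label{sector}
\re X_{ab}+|X_{ab}|/\lambda\le C\lambda^2.
\end{equation}

Divide the points into $O(\lambda)$ classes, in each of which the argument of $\xi_2(a)/a_1$ varies by at most $1/\lambda$. Let $a$ and $b$ be in the same class. The arguments of $X_{ab}$ and $-X_{ba}$ differ by at most $1/\lambda$. So one of $X_{ab}$, $X_{ba}$ satisfies $\re X\geq-|X|/(2\lambda)$, and by \eqref{sector} it is $O(\lambda^3)$. In either case $|s_a-s_b|\lesssim\lambda^3R_2/R_1$.

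For $x\in P_1(b)$ we have $|\xi(b)\cdot x|\le1+\lambda$, so \eqref{xi} gives $|x_2-s_bx_1|\lesssim\lambda^2R_2$. Thus all the balls of the class of $a$ lie in a set of the form
$$\{|x_1|\le C\lambda R_1,\ |x_2-s_ax_1|\le C\lambda^4R_2\}.$$
Comparing volumes, the class has $O(\lambda^{10})$ points.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{more}]
Let $u$ be given by Proposition \ref{formula}, with $N$ large. If $q\le1$, then $|u|^q\lesssim\sum c_a^q\Delta(a,\cdot)^{-Nq}$, and we conclude by Proposition \ref{geom}(iv) and \eqref{disc}.

Let $1<q<\infty$ and $n=2$. We have $\nu(z)\le\Delta(a,z)^4\nu(a)$. Summing Lemma \ref{count} over dyadic $\lambda$ and $V$ gives, for each $\eps\in(0,1)$,
\begin{equation}\label{schur}
\sum_{a\in\Lambda}\Delta(a,z)^{-N}\nu(a)^{-\eps}\lesssim\nu(z)^{-\eps}.
\end{equation}
Choose $\eps$ such that $\eps'=\eps(q-1)<1/(2n)$. By H\"older's inequality and \eqref{schur},
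$$|u(z)|^q\lesssim\nu(z)^{-\eps'}\sum_{a\in\Lambda}c_a^q\,\nu(a)^{\eps'}\Delta(a,z)^{-N}.$$
Proposition \ref{geom}(iv) and \eqref{disc} now give $\|u\|_{L^q}\lesssim\|U_\kappa g\|_{L^q}$. This proves Theorem \ref{main}. If $U_\kappa g$ is bounded, Lemma \ref{count} with $V=Cd(z)^{-4}$ gives $u=O(1+\log^2d)$.

Finally, let $D\subset\cc^n$ be strictly convex. Then $P_1(a)$ is comparable to the polydisc of radius $d(a)$ in the complex normal direction and $d(a)^{1/2}$ in the others, so $\nu\eqsim d^{n+1}$. If $d(a)\eqsim t$ and $\Delta(a,z)\le\lambda$, then $t\gtrsim d(z)/\lambda$, and $P_1(a)$ lies within $O(\lambda^2t)$ of $z$ for the usual Koranyi pseudo-distance. There are thus $O(\lambda^{2n+2})$ such points in $\Lambda$. Summing over dyadic $t$ and $\lambda$, we get
$$\sum_{a\in\Lambda}d(a)^{-s}\Delta(a,z)^{-N}\lesssim d(z)^{-s}$$
for $s>0$ and $N$ large. This gives \eqref{schur}, hence the $L^q$ estimate. For $s=1$ and bounded $U_\kappa g$, it shows that $d(z)|du(z)|$ is bounded. As in \cite{AM}, this implies $u\in BMO(D)$.
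\end{proof}

\section{Division by two generators}\label{s6}

Let $f=(f_1,f_2)$, which we may assume is not identically zero. On a convex neighborhood of $\overline D$, let $s$ be the column $(-f_2,f_1)$ divided by a greatest common divisor of $f_1$ and $f_2$. It generates the holomorphic relations between $f_1$ and $f_2$. By Malgrange's theorem that smooth germs are flat over holomorphic germs \cite{Mal}, every smooth vector $\varphi$ with $f\varphi=0$ is a smooth multiple of $s$. We set $W(a)=\sup_{P_{1/2}(a)}|s|$.

\subsection{Local holomorphic division}
We begin with a Bernstein inequality, proved by a classical argument; compare \cite{FY}.

\begin{lemma}\label{bern}
There is $M$ such that $|s(z)|\lesssim\Delta(a,z)^M\sup_{P_{1/4}(a)}|s|$ for all $a,z\in D$. In particular, $W(z)\lesssim\Delta(a,z)^MW(a)$.
\end{lemma}

\begin{proof}
Write $s(a+\theta v)=\sum s_j(a,v)\theta^j$. Fix $a_0\in\overline D$ and a unit vector $v_0$. For some $M$, the components of $s_0,\dots,s_M$ generate the same ideal at $(a_0,v_0)$ as those of all the $s_j$. By Krull's theorem, the components of $\sum_{j>M}s_j\theta^{j-M-1}$ are combinations of these generators, with coefficients holomorphic near $(a_0,v_0,0)$.

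By compactness, there are $M$ and $\theta_0>0$ such that $|s(a+\theta v)|\lesssim\sum_{j\le M}|s_j(a,v)||\theta|^j$ for $a\in\overline D$, $|v|=1$ and $|\theta|\le\theta_0$. Cauchy's inequalities then give
$$\sup_{|\theta|\le R}|s(a+\theta v)|\lesssim(R/r)^M\sup_{|\theta|\le r}|s(a+\theta v)|,\qquad 0<r\le R\le\theta_0.$$
Take $v=(z-a)/|z-a|$, $R=\min(\theta_0,|z-a|)$ and $r=\min(R,\tau(a,v)/4)$, so that $R/r\le4\Delta(a,z)$. This suffices if $|z-a|\le\theta_0$. Otherwise we continue to $z$ along a chain of boundedly many discs centered on $[a,z]$, using $R=\theta_0$ and $r=\theta_0/2$. The last assertion follows from Proposition \ref{geom}(ii).
\end{proof}

From now on, $C^l$ norms on a ball $P_r(a)$ are taken in the coordinates at $a$.

\begin{lemma}\label{smdiv}
There is an integer $l$ such that, for each fixed $r\in(0,1/4]$, all $a\in D$ and all smooth functions $\omega$ on $P_r(a)$,
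$$W(a)|\omega(a)|\lesssim\|s\omega\|_{C^l(P_r(a))}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{bern}, there are $v$ with $|v|_a=1$ and a component $\varphi(\theta)$ of $s(a+\theta v)/W(a)$ such that $\sup_{|\theta|\le1/4}|\varphi|\gtrsim1$. Also $|\varphi|\le1$ for $|\theta|<1/2$. By the inequalities of Jensen and Harnack, $\varphi=e\prod_j(\theta-\theta_j)$ on $|\theta|\le1/3$, where $|e|\eqsim1$ and the number of factors is at most a fixed integer $l$.

Choose a disc centered at $0$, of radius in $[r/2,r)$, whose boundary is at distance $\gtrsim r$ from all the $\theta_j$. On this disc, every smooth function $\psi$ satisfies
$$\|\psi\|_{C^m}\lesssim\|(\theta-\theta_j)\psi\|_{C^{m+1}}.$$
This is clear if $\theta_j$ is outside the disc. If it is inside, the Taylor polynomial of order $m$ of $(\theta-\theta_j)\psi$ at $\theta_j$ is divisible by $\theta-\theta_j$. The derivatives of order $i\le m$ of the remainder are bounded by a constant times $|\theta-\theta_j|^{m+1-i}\|(\theta-\theta_j)\psi\|_{C^{m+1}}$, and Leibniz's rule gives the inequality. We conclude by removing the factors one at a time.
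\end{proof}

\begin{proof}[Proof of the equivalence of (ii) and (iii) in Theorem \ref{two}]
Let $k=l+2n+2$ and $1\le q\le\infty$. Assume (ii), and let $I(a)$ be the mean of $\sum_{j\le k}|\db^j\tilde g|$ on $P_{1/2}(a)$, where $\tilde g=(\tilde g_1,\tilde g_2)$. In the coordinates at $a$, multiply $\tilde g$ by a cutoff function supported in $P_{1/2}(a)$ and equal to $1$ on $P_{1/4}(a)$. The product and its derivatives $\partial^k/\partial\overline w_j^k$ have $L^1$ norm $O(I(a))$. Its Fourier transform is therefore $O(I(a)(1+|\xi|)^{-k})$, which gives $\|\tilde g\|_{C^{l+1}(P_{1/4}(a))}\lesssim I(a)$.

Since $f\db\tilde g=0$, we have $\db\tilde g=s\omega$ for a smooth $\db$-closed form $\omega$. By Lemmas \ref{bern} and \ref{smdiv}, the coefficients of $\omega$ are $O(I(a)/W(a))$ on $P_{1/8}(a)$. Solve $\db v=\omega$, with the same bound, on a fixed small Euclidean ball in the coordinates at $a$. Then $\tilde g-sv$ is a holomorphic solution of \eqref{eq0} on that ball. Hence $U_\kappa g\lesssim I$ for some $\kappa$ depending only on $n$, and $I\in L^q(D)$ by Jensen's inequality and \eqref{fub}.

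Conversely, assume (iii), and take a $\kappa/8$-covering $\Lambda$. Put
$$\tilde u=\sum_{a\in\Lambda}\chi_au_a,\qquad c=\sum_{a\in\Lambda}c_a\mathbf 1_{P_{1/2}(a)}.$$
Then $f\tilde u=g$, and $\|c\|_{L^q}\lesssim\|U_\kappa g\|_{L^q}$ by \eqref{disc}. Cauchy's inequalities give $\|\tilde u\|_{C^m(P_{1/16}(z))}\lesssim c(z)$ for each $m$. So (ii) holds.
\end{proof}

Since (i) trivially implies (ii), Theorem \ref{main} completes the proof of Theorem \ref{two} for $n=2$.

\subsection{The $L^q$-case in higher dimension}
Assume (iii) with $q<4n/(2n-1)$, and keep $\Lambda$, $\tilde u$ and $c$ as above. Write $\db\tilde u=s\omega$, and let $|\omega|_z$ be the norm dual to $|\cdot|_z$. By Lemma \ref{smdiv},
\begin{equation}\label{data}
|\tilde u(z)|+W(z)|\omega|_z\lesssim c(z).
\end{equation}
We use Berndtsson's form of the Donnelly--Fefferman estimate.

\begin{theorem}[\cite{Ber}]\label{DF}
On a bounded pseudoconvex domain, let $\phi$ be plurisubharmonic, and let $\psi$ be smooth and strictly plurisubharmonic with
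\begin{equation}\label{sbg}
i\partial\psi\wedge\db\psi\le i\partial\db\psi.
\end{equation}
Let $0<t<1$ and let $\omega$ be a $\db$-closed $(0,1)$-form. Provided the right side below is finite, the equation $\db v=\omega$ has a solution with
$$\int|v|^2e^{t\psi-\phi}dV\le C_t\int|\omega|^2_{i\partial\db\psi}\,e^{t\psi-\phi}dV,$$
where $C_t$ depends only on $t$.
\end{theorem}

The Bergman kernel satisfies $K_D(z,z)\eqsim1/\nu(z)$, and the Bergman metric is at least a constant times $|v|_z$; see \cite{NPZ}. The Cauchy--Schwarz inequality gives $|K_D(\cdot,z)|\lesssim K_D(z,z)$ on $P_{1/2}(z)$. By Cauchy's inequalities, the derivative of $\log K_D(z,z)$ in the direction $v$ is then $O(|v|_z)$. So a small positive multiple $\psi_0$ of $\log K_D(z,z)$ satisfies \eqref{sbg}, and $|\omega|_{i\partial\db\psi_0}\lesssim|\omega|_z$.

\begin{lemma}\label{L2}
Let $b>0$ be measurable, with $b(z)\le\Delta(a,z)^Nb(a)$ for all $a,z\in D$. Let $\rho>0$ be smooth with $-\rho$ plurisubharmonic, and let $0<\gamma<1$. Provided the right side below is finite, \eqref{eq0} has a holomorphic solution with
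$$\int_D|u|^2b\rho^{-\gamma}dV\lesssim\int_Dc^2b\rho^{-\gamma}dV.$$
The constant depends on $N$ and $\gamma$, but not on $b$ or $\rho$.
\end{lemma}

\begin{proof}
By Lemma \ref{bern}, the weight $B=W^2b$ satisfies $B(z)\lesssim\Delta(a,z)^{N'}B(a)$ with $N'=N+2M$. Let $\phi_0$ be the upper semicontinuous regularization of
$$\sup_{a\in D}\big(-\log B(a)-N'\log|\Pi_a|\big).$$
Each function in the supremum is pluriharmonic, and is at most $-\log B+O(1)$ by \eqref{peak}. At the point $z$, the choice $a=z$ gives the reverse inequality. So $\phi_0$ is plurisubharmonic and $e^{-\phi_0}\eqsim B$.

Let $t=\sqrt\gamma$. The function $-\log\rho$ satisfies \eqref{sbg}, hence so does the convex combination $\psi=-t\log\rho+(1-t)\psi_0$. Apply Theorem \ref{DF} with $\phi=\phi_0+t(1-t)\psi_0$. Then $e^{t\psi-\phi}\eqsim W^2b\rho^{-\gamma}$. By \eqref{data}, $u=\tilde u-sv$ has the required properties.
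\end{proof}

\begin{proof}[End of the proof of Theorem \ref{two}]
We may assume $g\neq0$. Suppose first that $q\le2$. Take $N>2n/q$ and put $\beta=\sup_{a\in\Lambda}c_a\Delta(a,\cdot)^{-N}$. Then $c\lesssim\beta$, and Proposition \ref{geom} gives
$$\int_D\beta^qdV\lesssim\sum_{a\in\Lambda} c_a^q\,\nu(a),\qquad \beta(a)\le\Delta(a,z)^N\beta(z).$$
In particular $0<\beta<\infty$ everywhere. Lemma \ref{L2}, with $b=\beta^{q-2}$ and $\rho=1$, gives a solution with $\int|u|^2\beta^{q-2}\lesssim\int\beta^q$. By H\"older's inequality, $\int|u|^q\lesssim\int\beta^q<\infty$.

Suppose now that $2<q<4n/(2n-1)$. The exponent $p=q/(q-2)$ conjugate to $q/2$ exceeds $2n$. Choose $\gamma<1$ with $\gamma^2p>2n$. By \eqref{coord}, the function $\rho_a=\re\sum_j(2-w_j^a)^\gamma$ is pluriharmonic on $D$ and comparable to $\Delta(a,\cdot)^\gamma$.

Let $\eta\geq0$ have compact support in $D$ and satisfy $\|\eta\|_{L^p}=1$. Put
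$$\eta_a=\frac1{\nu(a)}\int_{P_{1/4}(a)}\eta\,dV,\qquad \rho=\Big(\sum_{a\in\Lambda}\eta_a^p\rho_a^{-\gamma p}\Big)^{-1/(\gamma p)}.$$
The sum is finite, and $\rho$ is a concave function of the $\rho_a$, so $-\rho$ is plurisubharmonic. We have $\rho^{-\gamma}\gtrsim\eta_a$ on $P_{1/2}(a)$. By Proposition \ref{geom}(iv), $\|\rho^{-\gamma}\|_{L^p}^p\lesssim\sum\eta_a^p\nu(a)\lesssim1$. Lemma \ref{L2} with $b=1$ and the mean value inequality give a holomorphic solution $u$, depending on $\eta$, such that
\begin{equation}\label{eta}
\int_D|u|^2\eta\,dV\lesssim\int_D|u|^2\rho^{-\gamma}dV\lesssim\|c\|_{L^q}^2.
\end{equation}

Let $K\subset D$ be compact. Let $u_K$ be the element of least norm in the closure in $L^q(K)$ of the affine space of holomorphic solutions on $D$. For every solution $u$, minimality gives $\re\int_K|u_K|^{q-2}\langle u-u_K,u_K\rangle\,dV=0$, and hence
$$\int_K|u_K|^qdV\le\int_K|u|^2|u_K|^{q-2}dV.$$
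If $u_K\ne0$, apply \eqref{eta} with $\eta$ proportional to $\mathbf 1_K|u_K|^{q-2}$. This yields $\|u_K\|_{L^q(K)}\lesssim\|c\|_{L^q}$, uniformly in $K$. So for each $K$ there is a holomorphic solution on $D$ satisfying such a bound. Letting $K$ exhaust $D$, we obtain (i) from Montel's theorem.
\end{proof}

\subsection{A counterexample in higher dimension}
We now prove Theorem \ref{counter}. Let $\Omega=\{y_1>|y'|\}$ and $\mathcal T=\rr^n+i\Omega$. Our test functions are sums of waves with frequencies along $b\Omega$, as in the study of Bergman projections on $\mathcal T$ \cite{BBGR}.

Write $U=U_{1/4}$. Since (ii) and (iii) are equivalent, it suffices to refute the assumption that (i) holds whenever $Ug\in L^q(D)$. These functions $g$ form a Banach space for the norm $\|Ug\|_{L^q}$, because $|g|\lesssim Ug$ and $U$ is countably subadditive. By the open mapping theorem, the assumption provides solutions with
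\begin{equation}\label{omt}
\|u\|_{L^q}\le C\|Ug\|_{L^q}.
\end{equation}
Below, implied constants do not depend on the large parameter $R$.

\medskip
\emph{The test functions.} Fix a nonzero $\varphi\geq0$ in $C_c^\infty(\Omega)$. The function $\Psi(z)=\int e^{iz\cdot\xi}\varphi(\xi)d\xi$ is $O((1+|z|)^{-M})$ on $\overline{\mathcal T}$ for every $M$. Let $\Theta$ be a maximal $R^{-1/2}$-separated subset of the unit sphere of $\rr^{n-1}$, and set
$$F(z)=\Psi(z)\sum_{\theta\in\Theta}e^{iR(z_1+\theta\cdot z')}.$$
For $y'\neq0$ we have
\begin{equation}\label{phase}
y_1+\theta\cdot y'=y_1-|y'|+\tfrac12|y'|\,\big|\theta+y'/|y'|\big|^2.
\end{equation}
It follows that $|F|\lesssim|\Psi|e^{-R(y_1-|y'|)/2}$ on $\mathcal T\cap\{y_1\geq1/4\}$. Indeed, the Gaussian sum over $\Theta$ is bounded if $|y'|\geq1/8$, and $y_1-|y'|\geq1/8$ otherwise.

\medskip
\emph{A small extension of $F$.} For small $t>0$, replace the variable $z$ by $te_2+t^2z$. The domain becomes a convex domain $D_t\subset\mathcal T$, and these domains exhaust $\mathcal T$ as $t\to0$. The constant in \eqref{omt} is unchanged, and the generators become
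$$f_1=t^3(1+tz_2)^3,\qquad f_2=t^2\big(z_1-i(1+tz_2)^2\big).$$
We take $g=f_1F$ and estimate $Ug$.

On a ball $P_{1/4}(a)$ of $D_t$, the positive concave functions $y_1$ and $y_1-|y'|$ stay between $3/4$ and $5/4$ times their values at $a$. Also $|z-a|\le y_1(a)/2\le|a|/2$ there, because $y\pm\eta\in\Omega$ implies $|\eta|\le\sqrt2\,y_1$. If $1/2\le y_1(a)\le2$, the solution $(F,0)$ gives
$$Ug(a)\lesssim(1+|a|)^{-M}e^{-R(y_1-|y'|)(a)/4}.$$
For the other points $a$, we have $|y_1-1|\geq1/4$ on $P_{1/4}(a)$. We use $(0,f_1F/f_2)$ if $|a|\le t^{-1/2}$, in which case $f_1/f_2=O(t)$, and $(F,0)$ if $|a|>t^{-1/2}$. This gives $Ug(a)\le C_{R,M}\,t^{1/2}(1+|a|)^{-M}$. Hence
$$\limsup_{t\to0}\|Ug\|_{L^q(D_t)}\lesssim R^{-1/q}.$$

The first component of any solution equals $F$ on $\{z_1=i(1+tz_2)^2\}$. Letting $t\to0$ in \eqref{omt}, Montel's theorem gives $G\in\oo(\mathcal T)$ with
\begin{equation}\label{small}
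G=F\ \text{ on }\mathcal T\cap\{z_1=i\},\qquad \|G\|_{L^q(\mathcal T)}\lesssim R^{-1/q}.
\end{equation}

\medskip
\emph{Every extension is large.} Fix $y\in\Omega$ with $y_1\le1/4$. By the mean value inequality, the norms $\|G(\cdot+iy+i\eta)\|_{L^q(\rr^n)}$, $\eta\in\overline\Omega$, are bounded. Since $q\geq2$, H\"older's inequality shows that $(\Psi G)(\cdot+iy)$ belongs to the Hardy space $H^2(\mathcal T)$. The cone $\Omega$ is self-dual, so the Paley--Wiener theorem \cite[Chapter III]{SW} gives
$$(\Psi G)(z+iy)=\int_\Omega e^{iz\cdot\xi}k(\xi)\,d\xi,\qquad \|k\|_{L^2}\lesssim\|G(\cdot+iy)\|_{L^q(\rr^n)}.$$
Taking $z+iy=(i,x')$, we get $(\Psi G)(i,x')=\int e^{ix'\cdot\xi'}m(\xi')d\xi'$, where
$$m(\xi')=e^{y'\cdot\xi'}\int_{|\xi'|}^\infty e^{-(1-y_1)\xi_1}k(\xi)\,d\xi_1.$$
By the Cauchy--Schwarz inequality,
$$\int|m(\xi')|^2e^{2(1-y_1)|\xi'|-2y'\cdot\xi'}d\xi'\le\|k\|_{L^2}^2.$$

On the other hand, $G=F$ on $\{z_1=i\}$. So $m(\xi')=e^{-R}\sum_\theta m_0(\xi'-R\theta)$, where $m_0=\int e^{-\xi_1}(\varphi*\varphi)\,d\xi_1$ is a fixed nonzero function with compact support. For large $R$ these translates have disjoint supports. Therefore
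$$\|G(\cdot+iy)\|_{L^q(\rr^n)}^2\gtrsim\sum_{\theta\in\Theta}e^{-2R(y_1+\theta\cdot y')}.$$

Suppose that $2/R\le y_1\le1/4$ and $y_1-|y'|\le1/R$. By maximality, the number of points of $\Theta$ within $2(Ry_1)^{-1/2}$ of $-y'/|y'|$ is $\gtrsim y_1^{-(n-2)/2}$. By \eqref{phase}, each contributes $\gtrsim1$ to the sum. For $q=\infty$, the choice $y_1=2/R$ already contradicts \eqref{small}. For finite $q$, integration in $y$ gives
$$\|G\|_{L^q(\mathcal T)}^q\gtrsim\frac1R\int_{2/R}^{1/4}y_1^{\,n-2-q(n-2)/4}\,dy_1.$$
When $q\geq4(n-1)/(n-2)$, the integral tends to infinity with $R$. This contradicts \eqref{small} and proves Theorem \ref{counter}.\qed

\end{document}
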